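\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Exponentially many focus values are needed\\[0.5ex]
to generate the Bautin ideal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\rule{\textwidth}{0.012in}

\section*{Abstract}
How many focus values does it take to generate the Bautin ideal of planar
polynomial systems of degree $n$? For $n=2$ the answer is three, and the lower
bounds known for general $n$ are quadratic. We prove that every set of
generators has more than $2^{n/2}/(2n)$ elements when $n\ge 9$, although the
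systems depend on only $n^2+3n-4$ coefficients. For homogeneous nonlinearities
of odd degree $n$, at least $2^{(1-o(1))\sqrt n}$ generators are needed.
Consequently, the bound that Bautin's method gives for the number of small limit
cycles is at least exponential in the degree. The proofs construct perturbations of
symmetric centers whose first nonzero Melnikov functions span a very large space.

\medskip\noindent
{\it Keywords}: Hilbert's 16th problem, center-focus problem, focus value,
Bautin ideal, Bautin index, near-integrable system, Melnikov function

\medskip\noindent
{\it MSC}: 34C07; 34C23; 34C08

\noindent\rule{\textwidth}{0.012in}

\section{Introduction}

The second part of Hilbert's 16th problem asks for the largest number $H(n)$ of
limit cycles of a planar polynomial system of degree $n$. A recent preprint
\cite{OpenAI} presents a proof that $H(n)$ is finite, and Lundberg
\cite{Lundberg} has obtained a lower bound of order $n^4$. The local form of the
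problem concerns the systems
\begin{equation}\label{sys}
\frac{dx}{dt}=-y+\sum_{2\le j+l\le n}a_{jl}\,x^jy^l,\qquad
\frac{dy}{dt}=x+\sum_{2\le j+l\le n}b_{jl}\,x^jy^l .
\end{equation}
It asks for the largest number $\mathcal M(n)$ of small limit cycles that can
bifurcate from the origin when the coefficients, including the trace, are
perturbed.

Since Poincar\'e and Lyapunov, system (\ref{sys}) has been studied through its
focus values $v_1,v_2,\dots$. These are polynomials in the $n^2+3n-4$
coefficients, and they all vanish exactly when the origin is a center. The ideal
$\B_n$ that they generate is the {\it Bautin ideal}. By Hilbert's basis theorem
there is a least $K(n)$, the {\it Bautin index}, such that $v_1,\dots,v_{K(n)}$
generate $\B_n$. We write $\beta(n)$ for the least number of polynomials of any
kind that generate $\B_n$. This is also the number of focus values that do not
belong to the ideal of their predecessors (Remark 2.1). Bautin's division
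argument \cite{Bautin} gives
\begin{equation}\label{chain}
\mathcal M(n)\le\beta(n)\le K(n);
\end{equation}
see \cite[Chapter 6]{RS}, and also \cite{FY,IY}. Hilbert's theorem says nothing
about the size of $\beta(n)$ or $K(n)$, and to estimate them is a basic question
both in the local problem and in the center-focus problem.

For quadratic systems the answer is small: Bautin proved that
$\mathcal M(2)=\beta(2)=K(2)=3$. Much of the theory of quadratic near-integrable
systems rests on having only a few essential parameters. Yu and Han \cite{YuHan},
for instance, found four limit cycles near reversible systems with two centers by
studying a three-dimensional space of Melnikov functions. Meng and Zhao
\cite{MZ} recently proved that the period annulus of a codimension-four center has
cyclicity three. For cubic homogeneous nonlinearities five focus values suffice
\cite{Sibirskii,Zoladek}.

For general $n$, all the lower bounds that we know of come from examples with many
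small limit cycles, or with a weak focus of high order, and they are quadratic.
Otrokov \cite{Otrokov} obtained $n^2/2+O(n)$ small limit cycles. Qiu and Yang
\cite{QY} constructed weak foci of order $n^2-1$ for even $n$. Gin\'e \cite{Gine}
conjectured from a count of parameters that $\mathcal M(n)=n^2+3n-7$, and this
value was later exceeded by one for $n=3$ \cite{GGT}. Such evidence suggests that
all three numbers in (\ref{chain}) are comparable with the number of coefficients.

In this paper we show that this is far from true for $\beta(n)$ and $K(n)$. We
prove that
\begin{equation}\label{main}
K(n)\ge\beta(n)>\frac{2^{n/2}}{2n}\qquad(n\ge9).
\end{equation}
The number of generators also grows faster than every polynomial for a linear
center with homogeneous nonlinearities of odd degree, a family with only $2n+2$
coefficients. These are statements about the ideal. We do not obtain exponentially
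many limit cycles, nor weak foci of exponential order.

The idea is to replace the order of vanishing of one Melnikov function by the
dimension of the space that many of them span. We take a center that is invariant
under a rotation of order $q$, and a linear family of perturbations on which the
rotation acts as multiplication by $e^{2\pi i/q}$. By symmetry, the displacement
function starts with terms of degree $q$ in the parameters. The number of
linearly independent functions among the coefficients of these terms is a lower
bound for $\beta(n)$. We arrange that the order $q$ and the number $k$ of
parameters add up in the degree of the system, instead of multiplying, so that
both can be proportional to $n$. A monodromy argument then shows that
exponentially many of the coefficients are independent.

Several ingredients have earlier sources. The rotation invariance of focus values
was used systematically by Sibirskii (see \cite{RS}). The relation between the
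Bautin ideal and the first nonzero Melnikov functions is developed by Fran\c coise,
Gavrilov and Xiao \cite{FGX}. Gavrilov \cite{Gavrilov} studied higher Melnikov
functions through iterated integrals and their monodromy, and iterated Wronskians
like those below appear in \cite{MNOP}. The centers in Section 3 are obtained by
blowing up a regular point, a known mechanism (compare \cite{CS}).

Section 2 contains two lemmas that reduce the problem to a statement of linear
independence. Inequality (\ref{main}) is proved in Section 3, and homogeneous
nonlinearities are treated in Section 4. Section 5 concludes with the questions
that remain.

\section{Focus values and the Melnikov function}

Put $z=x+iy$ and $u=x-iy$. System (\ref{sys}) becomes $\dot z=i(z+P)$,
$\dot u=-i(u+Q)$, where $P$ and $Q$ are polynomials in $z,u$ with terms of degrees
$2,\dots,n$. If complex $a_{jl},b_{jl}$ are allowed, then $P$ and $Q$ are arbitrary.
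We represent the system by the form
\begin{equation}\label{form}
\omega=(u+Q)\,dz+(z+P)\,du .
\end{equation}
There is a unique formal series $F=zu+(\text{terms of degree}\ge3)$, containing no
monomial $(zu)^j$ with $j\ge2$, for which
\begin{equation}\label{focus}
dF\wedge\omega=\sum_{\nu\ge1}g_\nu\,(zu)^{\nu+1}\,dz\wedge du
\end{equation}
with constants $g_\nu$. The $g_\nu$ and the coefficients of $F$ are polynomials in
the coefficients of the system. The focus values are the real polynomials
$v_\nu=ig_\nu$. In Section 4 we shall use the standard fact that the Taylor
coefficients of the displacement function $r(2\pi;r_0)-r_0$, computed in polar
coordinates, are polynomials belonging to $\B_n$ \cite[Section 6.2]{RS}.

For $\tau\ne0$, the map $T_\tau(z,u)=(\tau z,\tau^{-1}u)$ preserves $zu$,
$dz\wedge du$ and the normalization of $F$. Hence
\begin{equation}\label{inv}
g_\nu(T_\tau^*\omega)=g_\nu(\omega).
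\end{equation}
When $|\tau|=1$, the map $T_\tau$ is a rotation of the $(x,y)$-plane.

\hd{Remark 2.1.}
Give $a_{jl}$ and $b_{jl}$ the weight $j+l-1$. Scaling the variables shows that
$v_\nu$ is weighted homogeneous of degree $2\nu$. Thus the $v_\nu$ that do not lie
in $(v_1,\dots,v_{\nu-1})$ form a minimal homogeneous set of generators. By the
graded Nakayama lemma their number is $\beta(n)$. It is also the least number of
generators of the local Bautin ideal at the linear center.

\medskip
By a {\it family} we mean a polynomial map $\lambda\mapsto\omega_\lambda$ from a
complex affine space to the forms (\ref{form}). Let $I\subset\C[\lambda]$ be the
ideal generated by the polynomials $g_\nu(\lambda)=g_\nu(\omega_\lambda)$, and let
$\mm$ be the maximal ideal of $\lambda=0$. We write $[g]_q$ for the homogeneous part
of degree $q$ of $g$.

\hd{Lemma 2.2.}
{\it Suppose that $I\subset\mm^q$, and let $V$ be the linear span of the polynomials
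$[g_\nu]_q$. Then $[g]_q\in V$ for every $g\in I$, and $\beta(n)\ge\dim V$.}

\hd{Proof.}
If $f_j\in\mm^q$, then $[\sum p_jf_j]_q=\sum p_j(0)[f_j]_q$. Hence the parts of degree
$q$ of any set of generators of $I$ span the space $\{[g]_q:g\in I\}$, which is
therefore $V$. Any set of generators of $\B_n$ gives, by substitution, a set of
generators of $I$. \eop

The next lemma is a form of the Poincar\'e--Pontryagin formula. Consider a family
\begin{equation}\label{near}
\omega_{a,b}=D\cdot(\omega_a+b\,\eta),\qquad a\in\C^k,\quad b\in\C,
\end{equation}
where the function $D$ and the forms $\omega_a,\eta$ are holomorphic near the origin
and $D(0,0)=1$. Suppose that there are functions $U=u+O(|z,u|^2)$ and
$\mu=1+O(|z,u|)$, holomorphic in $(z,u,a)$ near zero, such that
\begin{equation}\label{intf}
d(zU)=\mu\,\omega_a .
\end{equation}
For small $r>0$ and $|h|\ll r$, let $L_h$ be the cycle $|z|=r$, $U=h/z$, oriented
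counterclockwise in $z$. The Melnikov function is
\begin{equation}\label{mel}
M(h;a)=\oint_{L_h}\mu\,\eta .
\end{equation}

\hd{Lemma 2.3.}
{\it We have $g_\nu(a,0)=0$ for all $\nu$. Every Taylor coefficient of $M(h;a)$ with
respect to $h$ belongs to the ideal of $\C\{a\}$ generated by the polynomials
$e_\nu(a)=\partial_bg_\nu(a,0)$.}

\hd{Proof.}
Use $(z,U)$ as coordinates. For a formal series $G=\sum G_{jl}z^jU^l$ put
$\langle G\rangle=\sum G_{jj}h^j$. Then
\[
dG\wedge d(zU)=(zG_z-UG_U)\,dz\wedge dU,\qquad\langle zG_z-UG_U\rangle=0 .
\]
Multiplying (\ref{focus}) by $\mu/D$ gives
\begin{equation}\label{id}
dF\wedge\big(d(zU)+b\,\mu\eta\big)=\sum_{\nu\ge1}g_\nu(a,b)\,W_\nu\,dz\wedge dU .
\end{equation}
Here $W_\nu=(zU)^{\nu+1}+(\text{higher terms})$ does not depend on $b$, and
$\langle W_\nu\rangle=h^{\nu+1}+O(h^{\nu+2})$.

At $b=0$ we obtain $\sum g_\nu(a,0)\langle W_\nu\rangle=0$, so all $g_\nu(a,0)$ vanish.
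Then $zF_z=UF_U$ at $b=0$. Thus $F|_{b=0}=\psi(zU)$ for a formal series
$\psi(h)=h+O(h^2)$ with coefficients in $\C\{a\}$.

Write $\mu\eta=A_1\,dz+A_2\,dU$. Then $M=2\pi i\,\langle zA_1-UA_2\rangle$, and
$d(zU)\wedge\mu\eta=(UA_2-zA_1)\,dz\wedge dU$. Differentiating (\ref{id}) at $b=0$ and
applying $\langle\,\cdot\,\rangle$ yields
\[
\psi'(h)\,M(h;a)=-2\pi i\sum_{\nu\ge1}e_\nu(a)\langle W_\nu\rangle .
\]
Since $\psi'(0)=1$, the lemma follows. \eop

\section{The Bautin ideal of systems of degree $n$}

In this section we perturb a center with a symmetry of order $q$ and prove the main
result.

\hd{Theorem 3.1.}
{\it Let $q\ge3$, $k\ge1$ and $n\ge 2k+2q-1$. Then
\begin{equation}\label{bound}
\beta(n)\ge\binom{k+q-2}{q-1}.
\end{equation}
In particular, for $n\ge9$ and $N=\lfloor(n-3)/2\rfloor$,
\[
K(n)\ge\beta(n)\ge\binom{N}{\lfloor N/2\rfloor}>\frac{2^{n/2}}{2n}.
\]}

\hd{Remark 3.2.}
For $n=27$ the theorem gives at least $924$ generators, while system (\ref{sys}) has
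$806$ coefficients. By Remark 2.1, exponentially many focus values fail to belong to
the ideal generated by the preceding ones. The same lower bound holds for the local
Bautin ideal of the harmonic oscillator.

\hd{Proof.}
The proof has five parts. We construct a family, compute its Melnikov function by
residues, continue the residues analytically, separate them by monodromy, and count
generators.

\medskip
(A) {\it The family.} Put $\zeta=e^{2\pi i/q}$, $w=zu$ and $p(t)=t-t^q$. Note that
$p(1)=0$ and $p'(1)\neq0$. Let
\[
\Sigma=\{s\in\C:|s|<\tfrac12\},\qquad\Delta=\{t\in\C:|t-1|<\delta\},
\]
where $\delta<\frac12$ is so small that $p$ is injective on $\Delta$ and
$p(\Delta)\subset\Sigma$. Choose real numbers $1<c_1<\dots<c_k<1+\delta$, and set
\[
R_a(w)=\sum_{j=1}^k\frac{a_j}{w-c_j},\qquad
D=(1-u^q)\prod_{j=1}^k\Big(1-\frac{w}{c_j}\Big).
\]
We take the family (\ref{near}) with
\begin{equation}\label{fam}
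\omega_a=d(w-z^q)-z\,R_a(w)\,dw,\qquad\eta=\frac{z^2\,du}{1-u^q}.
\end{equation}
The forms $D\,d(w-z^q)$, $DzR_a\,dw$ and $D\eta$ are polynomial in $(z,u)$, with
coefficients of degrees at most $2k+2q-1$, $2k+q$ and $2k+2$, respectively. Since
$q\ge3$, the linear part of $\omega_{a,b}$ is $d(zu)$. So $\omega_{a,b}$ has the form
(\ref{form}), with degree at most $n$.

The map $T_\zeta$ fixes $w$, $z^q$ and $D$, and it multiplies both $zR_a\,dw$ and $\eta$
by $\zeta$. By (\ref{inv}),
\begin{equation}\label{sel}
g_\nu(\zeta a,\zeta b)=g_\nu(a,b).
\end{equation}

In the variables $(z,w)$, the equation $\omega_a=0$ reads
\begin{equation}\label{ode}
\frac{dw}{dz}=\frac{q\,z^{q-1}}{1-zR_a(w)} ,
\end{equation}
which is regular at $z=w=0$. Let $\Phi(z,w;a)$ be its holomorphic first integral with
$\Phi(0,w;a)=w$. Then
\[
d\Phi=\mu\,\omega_a,\qquad\mu(z,w;a)=\frac{\Phi_w}{1-zR_a(w)} .
\]
Since $\Phi-w$ is divisible by $z^q$, we have $\Phi(z,zu;a)=zU$ with
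$U=u+O(|z,u|^2)$. Thus (\ref{intf}) holds. Lemma 2.3 gives $g_\nu(a,0)=0$, and by
(\ref{sel}) the degree of every monomial of $g_\nu(a,b)$ is a positive multiple of $q$.
Therefore
\begin{equation}\label{ord}
I\subset\mm^q .
\end{equation}
Equation (\ref{ode}) also shows that
\begin{equation}\label{sym}
\Phi(\zeta z,w;a)=\Phi(z,w;\zeta a),\qquad\mu(\zeta z,w;a)=\mu(z,w;\zeta a).
\end{equation}

\medskip
(B) {\it The Melnikov function.} Fix a small $r$ and let $0<|h|\ll r$. Over the disc
$|z|\le r$, the level curve $\Phi=h$ in the $(z,w)$-plane is a graph
$w=W(z)=h+O(z^q)$, and $L_h$ corresponds to its boundary. On this graph $\mu$ is
holomorphic, $u=W/z$, and
\[
\eta=\frac{z^q\,(zW'-W)}{z^q-W^q}\,dz .
\]
On $|z|=r$ we have $|W|<r$. By Rouch\'e's theorem, each equation $z=\zeta^lW(z)$,
$0\le l<q$, has exactly one root in the disc. These roots are nonzero, hence distinct,
and they are the only poles of $\eta$. The $l$th one is the point $(z,w)=(\zeta^lt,t)$
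at which $\Phi(\zeta^lt,t;a)=h$. There $u=\zeta^{-l}$, and the residue of $\mu\eta$ is
\[
-\frac1q\,\zeta^{l}\,t^2\,\mu(\zeta^lt,t;a).
\]
Put $f(t;a)=\Phi(t,t;a)=t+O(t^q)$, and define a holomorphic germ
$m(h;a)=\sum_\alpha m_\alpha(h)\,a^\alpha$ by
\[
m\big(f(t;a);a\big)=t^2\,\mu(t,t;a).
\]
The residue theorem and (\ref{sym}) give
\begin{equation}\label{res}
M(h;a)=-\frac{2\pi i}{q}\sum_{l=0}^{q-1}\zeta^l\,m(h;\zeta^la)
=-2\pi i\sum_{q\,\mid\,|\alpha|+1}m_\alpha(h)\,a^\alpha .
\end{equation}
Restricting $d\Phi=\mu\omega_a$ to the line $z=w=t$, we find
$f'=\mu\cdot(p'(t)-tR_a(t))$. Hence
\begin{equation}\label{push}
m\circ f=E\,f',\qquad E(t;a)=\frac{t^2}{p'(t)-tR_a(t)} .
\end{equation}
Here and below, composition refers to the first variable. At $a=0$ we have $f=p$ and
\begin{equation}\label{m0}
m_0(p(t))=t^2 .
\end{equation}

In parts (C) and (D) we prove that {\it for each $d\ge1$ the germs $m_\alpha$ with
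$|\alpha|=d$ are linearly independent over $\C$.} All series in $a$ are treated there as
formal series, and analytic continuation is applied to each coefficient separately.
Every series that we substitute or invert reduces at $a=0$ to a local coordinate, so these
operations are defined by Taylor's formula.

\medskip
(C) {\it Analytic continuation.} In the coordinates $z$ and $s=w-z^q$, the first integral
$\Phi=\sum\Phi_\alpha a^\alpha$ satisfies
\[
\Phi_z=z\,R_a(s+z^q)\,\big(\Phi_z-q\,z^{q-1}\Phi_s\big),\qquad\Phi|_{z=0}=s .
\]
Thus $\Phi_0=s$, and each further $\Phi_\alpha$ is obtained from the coefficients of
degree $|\alpha|-1$ by integrating in $z$ along the segment from $0$. By induction, every
$\Phi_\alpha$ is holomorphic on the open set
\[
\mathcal D=\big\{(z,s):\ \text{the segment }[s,\,s+z^q]\text{ contains no }c_j\big\}.
\]
Since all $c_j>1$, this set contains the points $(t,p(t))$ with $0\le t\le1$, and the
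points $\big((1-s)^{1/q},s\big)$ with $s\in\Sigma$. We use principal values of the roots.
The line $z=w=t$ is the curve $(z,s)=(t,p(t))$, so the coefficients $f_\alpha(t)$ of $f$
extend holomorphically to a neighborhood of $[0,1]$.

Now use $(s,w)$ as coordinates on $\Sigma\times\Delta$, where $z=(w-s)^{1/q}$ is
holomorphic. The equation for $\Phi$ becomes
\begin{equation}\label{pde}
\Phi_w=-(w-s)^{1/q}\,R_a(w)\,\Phi_s .
\end{equation}
We have just seen that the initial values $\Phi_\alpha|_{w=1}$ are holomorphic on $\Sigma$.
Let $\widetilde\Delta$ be the universal cover of $\Delta\setminus\{c_1,\dots,c_k\}$, with
base point $1$. Successive integration of (\ref{pde}) in $w$ extends every $\Phi_\alpha$ to
$\Sigma\times\widetilde\Delta$. Setting $s=p(t)$ and $w=t$, we extend every $f_\alpha$ to
$\widetilde\Delta$.

Identity (\ref{push}) determines the $m_\alpha$ recursively. It expresses $m_\alpha(p(t))$
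as a polynomial in the $f_\gamma$ and their derivatives, whose coefficients are rational in
$t$, with poles only at the $c_j$ and the zeros of $p'$. So $m_\alpha(p(t))$ continues
meromorphically along $[0,1]$, and then holomorphically to $\widetilde\Delta$. Identity
(\ref{push}), and any linear relation among the $m_\alpha$, persist under this
continuation. On $\widetilde\Delta$ we use $h=p(t)$ as a local coordinate.

\medskip
(D) {\it Monodromy.} Take a loop in $\Delta$, based at $1$, that winds once around $c_j$ and
does not wind around the other $c_l$. Let $\Gamma_j$ denote analytic continuation along
it, and put $\Var_j=\Gamma_j-1$. These operators commute with differentiation and with
multiplication by single-valued functions.

There is a unique series $G_j(s;a)=s+O(a)$, with coefficients holomorphic on $\Sigma$, such
that $\Gamma_j\Phi=G_j\circ\Phi$ at $w=1$. Both sides solve (\ref{pde}), so
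\[
\Gamma_j\Phi=G_j\circ\Phi\quad\text{on }\Sigma\times\widetilde\Delta,\qquad
\Gamma_jf=G_j\circ f\quad\text{on }\widetilde\Delta .
\]
The part of $\Phi$ that is linear in $a$ has $w$-derivative $-(w-s)^{1/q}R_a(w)$. Its
variation is given by the residue at $c_j$, and therefore
\begin{equation}\label{G}
G_j(s;a)=s-2\pi i\,a_j\,\sigma_j(s)+O(|a|^2),\qquad\sigma_j(s)=(c_j-s)^{1/q}.
\end{equation}

The coefficients of $E$ are single-valued. Applying $\Gamma_j$ to (\ref{push}) gives
\[
(\Gamma_jm)\circ G_j\circ f=E\cdot(G_j'\circ f)\,f'=(G_j'\,m)\circ f .
\]
Hence $\Gamma_jm=\mathcal G_jm$, where $\mathcal G_j\chi=(G_j'\chi)\circ G_j^{-1}$. The
operator $\mathcal G_j$ is a series in $a$ whose coefficients are linear differential
operators in $h$, with coefficients holomorphic on $\Sigma$. It therefore commutes with
every $\Gamma_l$. By (\ref{G}),
\[
\mathcal G_j=1+2\pi i\,a_j\,\mathcal L_j+O(|a|^2),\qquad
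\mathcal L_j\chi=\sigma_j\,\frac{d\chi}{dh}-\frac{d\sigma_j}{dh}\,\chi .
\]
For any indices $j_1,\dots,j_d$, repetitions being allowed, we obtain
\begin{align}
\Var_{j_1}\cdots\Var_{j_d}m
&=(\mathcal G_{j_d}-1)\cdots(\mathcal G_{j_1}-1)\,m\nonumber\\
&=(2\pi i)^d\,a_{j_1}\cdots a_{j_d}\;\mathcal L_{j_d}\cdots\mathcal L_{j_1}m_0
+O(|a|^{d+1}).\label{var}
\end{align}

The function $\mathcal L_{j_d}\cdots\mathcal L_{j_1}m_0$ is not identically zero. To see
this, express it in the variable $t$, using $d/dh=p'(t)^{-1}\,d/dt$, and continue it back
along the real axis to the simple zero $t_*=q^{-1/(q-1)}\in(0,1)$ of $p'$. The functions
$\sigma_j(p(t))$ are holomorphic and nonzero near $[0,1]$. By (\ref{m0}),
$dm_0/dh=2t/p'(t)$, so $\mathcal L_{j_1}m_0$ has a simple pole at $t_*$. The function
$d\sigma_j/dh$ is holomorphic at $t_*$, so each further $\mathcal L_j$ raises the order of
the pole by exactly two. The final pole has order $2d-1$.

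Compare the terms of degree $d$ in (\ref{var}). Among the functions $m_\alpha$ with
$|\alpha|=d$, the operator $\Var_{j_1}\cdots\Var_{j_d}$ annihilates all except the one with
$a^\alpha=a_{j_1}\cdots a_{j_d}$, and it does not annihilate that one. Every monomial of
degree $d$ arises in this way. This proves the linear independence.

\medskip
(E) {\it Counting generators.} Write $M(h;a)=\sum_lM_l(a)\,h^l$. By (\ref{res}) and the
independence for $d=q-1$, no nonzero linear functional on the forms of degree $q-1$ in $a$
annihilates all the polynomials $[M_l]_{q-1}$. So these polynomials span the whole space of
such forms, which has dimension $\binom{k+q-2}{q-1}$.

By (\ref{ord}), the polynomials $e_\nu$ have no terms of degree less than $q-1$. By Lemma
2.3, each $[M_l]_{q-1}$ is then a linear combination of the $[e_\nu]_{q-1}$. Finally,
$[e_\nu]_{q-1}$ is the coefficient of $b$ in $[g_\nu]_q$. Thus the space $V$ of Lemma 2.2
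maps linearly onto the space of forms of degree $q-1$ in $a$, and (\ref{bound}) follows.

For $n\ge9$ take $q=\lceil N/2\rceil+1$ and $k=\lfloor N/2\rfloor+1$. Then $q\ge3$ and
$2k+2q-1=2N+3\le n$. Since $(n-4)/2\le N\le(n-3)/2$,
\[
\beta(n)\ge\binom{N}{\lfloor N/2\rfloor}\ge\frac{2^N}{N+1}>\frac{2^{n/2}}{2n}.
\]
Theorem 3.1 is proved. \eop

\section{Homogeneous nonlinearities}

We now restrict (\ref{sys}) to the systems whose nonlinear terms are homogeneous of degree
$n$. Let $\beta_{\rm hom}(n)$ be the least number of generators of the Bautin ideal of this
class. Thus $\beta_{\rm hom}(2)=3$ and $\beta_{\rm hom}(3)=5$. Lemma 2.2 holds for
$\beta_{\rm hom}(n)$, with the same proof, whenever the family stays in the class.

\hd{Theorem 4.1.}
{\it Let $n\ge17$ be odd, and let $q=\lfloor\frac12\sqrt{n-1}\rfloor$. Then
\[
\beta_{\rm hom}(n)\ge\binom{2q}{q}=2^{(1-o(1))\sqrt n}.
\]}

\hd{Remark 4.2.}
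The construction of Section 3 is not available in this class. We use the same rotation
argument, but obtain the independence from a limit in which the perturbation is concentrated
on finitely many rays. The sum (\ref{lim}) below is closely related to Klyachko's Lie
idempotent \cite{Klyachko}, although we need only one of its coefficients.

\hd{Proof.}
(A) {\it The family.} Let $(r,\theta)$ be polar coordinates, and put $\varphi=2\theta$. Any
trigonometric polynomials $A(\varphi)$, $B(\varphi)$ of degree at most $(n-1)/2$ are the
restrictions to the unit circle of homogeneous polynomials $\widehat A$, $\widehat B$ of
degree $n-1$. Consider
\begin{equation}\label{hom}
\frac{dx}{dt}=-y\,(1+\widehat B)-\frac{2x\widehat A}{n-1},\qquad
\frac{dy}{dt}=x\,(1+\widehat B)-\frac{2y\widehat A}{n-1}.
\end{equation}
With $\rho=r^{1-n}$, this system gives
\begin{equation}\label{abel}
\frac{d\rho}{d\varphi}=\frac{\rho\,A(\varphi)}{\rho+B(\varphi)} .
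\end{equation}
Put $k=2q$, so that $kq\le(n-1)/2$, and let $\zeta=e^{2\pi i/q}$. For $1\le j\le k$ and
$0\le l<q$ put
\[
\psi_j=\frac{(2j-1)\pi}{k},\qquad\varphi_{l,j}=\frac{2\pi l+\psi_j}{q},\qquad
c_j=2+\cos(\psi_j+1).
\]
The $c_j$ are positive, and they are distinct because $\pi$ is irrational. The points
$\varphi_{l,j}$ are the zeros of $1+\cos kq\varphi$ in $(0,2\pi)$, and they increase with
the lexicographic order of $(l,j)$.

Put $\kappa=kq/(\sqrt2\,\pi)$. Let $\ell_j$ be the polynomial of degree less than $k$ that
equals $\kappa e^{-i\psi_j/q}$ at $e^{i\psi_j}$ and vanishes at $e^{i\psi_{j'}}$ for $j'\ne j$.
For a large real number $\Lambda$, to be fixed below, take
\begin{gather*}
B=2+\cos(q\varphi+1)+\Lambda^2(1+\cos kq\varphi),\\
A=\sum_{j=1}^ka_jA_j,\qquad A_j=\Lambda\,e^{i\varphi}\,\ell_j(e^{iq\varphi}).
\end{gather*}
Both have degree at most $kq$. Moreover $A_j(\varphi_{l,j})=\Lambda\kappa\zeta^l$, and
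$A_j(\varphi_{l,j'})=0$ for $j'\ne j$.

For $a=0$ the origin is a center. A rotation through $\pi/q$ preserves $B$ and replaces $a$ by
$\zeta a$. By (\ref{inv}), the ideal $I\subset\C[a]$ of this family lies in $\mm^q$.

Let $\Pi(\rho;a)=\rho+\sum_{|\alpha|\ge1}M_\alpha(\rho)\,a^\alpha$ be the solution map of
(\ref{abel}) from $\varphi=0$ to $\varphi=2\pi$. The $M_\alpha$ are analytic on $(0,\infty)$
and have convergent Laurent expansions at $\infty$. The return map of (\ref{hom}) is
$\Pi\circ\Pi$. By the fact recalled in Section 2, the Laurent coefficients of
$\Pi\circ\Pi-\rho$ belong to $I$. Its lowest-order part in $a$ is twice that of $\Pi-\rho$.
Hence $M_\alpha=0$ for $1\le|\alpha|<q$, and Lemma 2.2 gives
\begin{equation}\label{dim}
\beta_{\rm hom}(n)\ge\dim\operatorname{span}\{M_\alpha:|\alpha|=q\}.
\end{equation}
For a set $S\subset\{1,\dots,k\}$ with $q$ elements, let $M_S$ be the coefficient of
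$\prod_{j\in S}a_j$. It suffices to prove that the $M_S$ are linearly independent for large
$\Lambda$.

\medskip
(B) {\it The limit $\Lambda\to\infty$.} Put $X_j(\varphi)=\rho A_j(\varphi)/(\rho+B(\varphi))$.
Picard iteration gives
\begin{equation}\label{chen}
M_S=\sum_{(j_1,\dots,j_q)}\ \int_{0<\varphi_1<\dots<\varphi_q<2\pi}
\big(X_{j_1}(\varphi_1)\partial_\rho\big)\cdots\big(X_{j_q}(\varphi_q)\partial_\rho\big)\rho\
d\varphi_1\cdots d\varphi_q ,
\end{equation}
where the sum runs over all orderings of $S$.

Fix $\rho>0$ and an integer $e\ge0$. If $\xi$ is the distance from $\varphi$ to the nearest
zero of $1+\cos kq\varphi$, then
\[
\Big|\partial_\rho^e\frac{\rho}{\rho+B}\Big|\le\frac{C}{1+\Lambda^2\xi^2},
\]
with $C$ independent of $\Lambda$. So the measures $\partial_\rho^eX_j\,d\varphi$ have bounded
total variation. Near a point $\varphi_{l,j'}$ with $j'\ne j$ we have $|A_j|\le C\Lambda\xi$,
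and the variation there is $O(\Lambda^{-1}\log\Lambda)$. Near $\varphi_{l,j}$ we substitute
$\tau=\Lambda kq(\varphi-\varphi_{l,j})/\sqrt2$ and use dominated convergence, together with
\[
\frac1\pi\int_{-\infty}^{\infty}\frac{\rho\,d\tau}{\rho+c_j+\tau^2}=\sigma_j(\rho),\qquad
\sigma_j(\rho):=\frac{\rho}{\sqrt{\rho+c_j}} .
\]
It follows that
\[
\partial_\rho^eX_j\,d\varphi\longrightarrow
\sigma_j^{(e)}(\rho)\sum_{l=0}^{q-1}\zeta^l\,\delta_{\varphi_{l,j}} ,
\]
and that the variation outside any neighborhood of these $q$ points tends to zero.

The integrand in (\ref{chen}) is a finite sum of products of such measures, one for each
$j\in S$. Different indices concentrate at different points, so we can pass to the limit on
the simplex. The result is
\begin{equation}\label{lim}
M_S\longrightarrow M_S^\infty=\sum_{(l_j)\in\{0,\dots,q-1\}^S}\zeta^{\sum l_j}
\Big(\prod_{j\in S}\sigma_j\partial_\rho\Big)\rho ,
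\end{equation}
where in each term the operators are written from left to right in the lexicographic order of
$(l_j,j)$.

\medskip
(C) {\it Independence.} The function $M_S^\infty$ is linear in the derivatives of each
$\sigma_j$, $j\in S$, and has total order $q-1$. Hence
\[
M_S^\infty=\mathcal R_S(\rho)\prod_{j\in S}(\rho+c_j)^{-1/2}
\]
with a rational function $\mathcal R_S$.

Let $s=\min S$. The derivative $\sigma_s^{(q-1)}$ occurs in (\ref{lim}) only when
$\sigma_s\partial_\rho$ is the last operator, that is, when $l_j<l_s$ for every $j\ne s$. Its
coefficient is $\prod_{j\in S\setminus\{s\}}\sigma_j$ multiplied by
\[
\sum_{l=0}^{q-1}\zeta^l\Big(\frac{\zeta^l-1}{\zeta-1}\Big)^{q-1}
=\frac{q}{(\zeta-1)^{q-1}}\ne0 .
\]
At $\rho=-c_s$ the other $\sigma_j$ are holomorphic and nonzero, and $\sigma_s^{(q-1)}$ is
more singular than all lower derivatives of $\sigma_s$. Therefore $\mathcal R_S\ne0$.

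Continuation around $-c_j$ changes the sign of $M_S^\infty$ if $j\in S$, and fixes it
otherwise. Different sets $S$ give different patterns of signs, so the functions $M_S^\infty$
are linearly independent. Choose $\binom kq$ positive values of $\rho$ at which the matrix of
their values is nonsingular. By (\ref{lim}), the matrix of values of the $M_S$ is nonsingular
for all large $\Lambda$. Fixing such a $\Lambda$ and applying (\ref{dim}) finishes the proof
of Theorem 4.1. \eop

\section{Conclusion}

We have shown that the Bautin ideal of planar systems of degree $n$ needs exponentially many
generators. For homogeneous nonlinearities of odd degree it needs more generators than any
polynomial in $n$. Thus the Bautin index has no polynomial bound, and no argument that counts
generators of the Bautin ideal, as Bautin did for $n=2$, can give a polynomial bound for the
number of small limit cycles.

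The Melnikov functions found here span a space of exponential dimension, but those that
actually occur form a small nonlinear subset of it. For this reason the theorems give no new
lower bound for $\mathcal M(n)$, or for the largest order of a weak focus. It remains to
decide whether these two numbers grow polynomially, and to find an explicit upper bound for
$K(n)$.

\end{document}
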